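# Frequency and Duration of Outbursts in the Regime of Transient Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract**—Time series on the chaotic saddle formed at a crisis of a smooth invertible planar map, such as the Hénon map, are considered. For Hölder equilibrium states that are carried by the attractor at the crisis, it is proved that outbursts ("nonregular" regions) have frequency $\varepsilon^{\gamma+o(1)}$, where $\varepsilon$ is the distance from the crisis, and typical duration proportional to $\ln(1/\varepsilon)$. The exponent and the duration are found explicitly for homoclinic and heteroclinic crises. Uniform hyperbolicity is not assumed, and no values of $\varepsilon$ are excluded. For the natural measure, a conditional lower bound with the Grebogi–Ott–Yorke exponent is obtained.

Chaotic transients accompany the destruction of strange attractors in many mechanical, electronic, optical, and chemical systems [1, 2]. At a crisis, the attractor touches the stable manifold of a saddle cycle, called the mediating cycle. Past the crisis, orbits can cross this manifold and leave the region that the attractor occupied. Bounded orbits that never settle on another attractor form a chaotic saddle.

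Astaf'ev, Koronovskiĭ, and Hramov [3] used the method of [4] to compute long time series on such a saddle for the Hénon map

$$x_{n+1}=\lambda x_n(1-x_n)+by_n,\qquad y_{n+1}=x_n. \tag{1}$$

They found that these series resemble those on the former attractor except for outbursts, which become more numerous as $\lambda$ moves away from its critical value. They attributed an outburst to an approach to a cycle of period 3 followed by a return, but gave no law for the frequency or the duration.

Power laws for the time between exits were derived heuristically by Grebogi, Ott, Romeiras, and Yorke [5, 6]. Szabó et al. [7] gave a scaling theory for the growth of topological entropy after an interior crisis. Rigorous frequency formulas are available for unimodal interval maps [8], but we know of none for smooth invertible maps. The obstacle is the presence of tangencies, and possibly sinks, that change with the parameter. Recent work [9–12] describes the equilibrium states of smooth surface diffeomorphisms in detail, but does not give the probability of a rare event created by changing the parameter.

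The aim of this study is to prove laws for the frequency and duration of outbursts that hold at every parameter value close to the crisis.

We consider a $C^\infty$ family $f_\varepsilon$, $\varepsilon\ge0$, of diffeomorphisms of the plane whose bounded orbits all lie in a fixed disk. This is the case for (1) with $b\ne0$. For a saddle cycle $X$ of $f_0$, let $\alpha_X>0$ and $\beta_X>0$ be the logarithmic rates of expansion and contraction per step. A crisis at $\varepsilon=0$ is described by the following conditions, which express the geometric picture of [5, 6].

(a) The unstable manifold of a saddle cycle $B$ has a generically unfolding quadratic tangency at a point $z$ with the stable manifold of a saddle cycle $Q$. In coordinates $(\xi,u)$ on a neighborhood $V$ of $z$, the two arcs are $u=\xi^2-\varepsilon$ and $u=0$. They enclose the lens
$$E_\varepsilon=\{\xi^2-\varepsilon\le u<0\}.$$
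The unstable multiplier of $Q$ is positive. Thus the sides $u>0$ and $u<0$ lead to different branches of $W^u(Q)$, called inner and outer.

(b) There are compact regions $D_\varepsilon$, bounded by finitely many arcs of invariant manifolds of saddles that vary continuously with $\varepsilon$, such that
$$f_\varepsilon(D_\varepsilon)\subset D_\varepsilon\cup E_\varepsilon,\qquad D_\varepsilon\cap V=\{u\ge\max(0,\xi^2-\varepsilon)\}.$$
Near $Q$ and near the forward orbit of $z$, the region lies on the inner side of $W^s(Q)$.

(c) A saddle cycle $O$ of $f_0$ has transverse homoclinic points, and $W^u(O)\subset D_0$. The closure $A$ of these points, the homoclinic class of $O$, plays the role of the chaotic attractor. One of two cases holds.

- *Heteroclinic crisis:* $B=O\ne Q$.
- *Homoclinic crisis:* $B=Q$, $\beta_Q>\alpha_Q$, and $z$ lies on the inner branch and in the closure of $W^u(O)$. Moreover, $z$ is the only point of $D_0$ in some compact fundamental domain $I$ of $W^s(Q)$.

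(d) The outer branch of $W^u(Q)$ crosses $W^s(O)$ transversally.

An *outburst* begins with a visit to $E_\varepsilon$, and its duration $\tau$ is the number of steps until the orbit is back in $D_\varepsilon$. Condition (d) is the return route described in [3]. If the outer branch lies instead in the basin of another attractor, then for small $\varepsilon$ every exit is final and there are no outbursts.

To speak of a typical time series, one must assign weights to the series. For a Hölder function $\varphi$ and an invariant probability measure $m$ on the bounded orbits, put $F(m)=h(m)+\int\varphi\,dm$, where $h$ is the entropy. The maximum $P_\varepsilon$ of $F$ is the pressure, and a maximizing measure is an equilibrium state. Write $P=P_0$, let $\varphi_X$ be the mean of $\varphi$ on the cycle $X$, and put $L=\ln(1/\varepsilon)$. Define the following numbers.

| Crisis | $\ell_Q$ | $\ell_B$ | $\gamma_0$ |
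|---|---|---|---|
| heteroclinic | $\dfrac1{\alpha_Q}$ | $\dfrac1{\beta_B}$ | $\dfrac12+\dfrac{\alpha_B}{\beta_B}$ |
| homoclinic | $\dfrac1{\alpha_Q}+\dfrac1{\beta_Q-\alpha_Q}$ | $0$ | $\dfrac{\beta_Q}{2(\beta_Q-\alpha_Q)}$ |

The numbers $\gamma_0$ are the exponents predicted in [5, 6].

**Theorem 1.** *Assume (a)–(d). Suppose that at $\varepsilon=0$ the equilibrium state $\mu_0$ is unique, has positive entropy, and is carried by $A$. Let $\mu_\varepsilon$ be any ergodic equilibrium states for $\varepsilon>0$. Then $\mu_\varepsilon\to\mu_0$, and the number of outbursts per step, $\nu(\varepsilon)=\mu_\varepsilon(E_\varepsilon)$, satisfies*

$$\lim_{\varepsilon\to0}\frac{\ln\nu(\varepsilon)}{\ln\varepsilon}=\gamma:=\ell_Q(P-\varphi_Q)+\ell_B(P-\varphi_B)>0. \tag{2}$$

*Moreover, $\alpha_Q\tau/L\to1$ in probability under $\mu_\varepsilon$ conditioned on $E_\varepsilon$.*

The assumption on $\mu_0$ places no further restriction on the map. It holds whenever distance from the attractor is penalized strongly enough.

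**Corollary.** *Assume (a)–(d), and let $\varphi(x)=-t\,\mathrm{dist}(x,A\cup Q)$ with $t$ large. Then Theorem 1 applies, with $\gamma=h_A(\ell_Q+\ell_B)$, where $h_A$ is the topological entropy of $A$. For a homoclinic crisis of map (1),*

$$\gamma=\frac{h_A}{\alpha_Q}+\frac{h_A}{\ln(1/|b|)}. \tag{3}$$

The first term in (3) has the form proposed in [7] for the growth of entropy. The second is specific to two dimensions.

The natural measure of the saddle corresponds to a weight that is not Hölder. Following [13], we call a measure *natural* if it maximizes $h-\chi$ among ergodic measures of positive entropy, where $\chi$ is the largest Lyapunov exponent.

**Theorem 2.** *Assume (a)–(d). Suppose that, along a sequence $\varepsilon\to0$, natural measures $\mu_\varepsilon$ converge to an ergodic measure $\mu_0$ on $A$, with $h(\mu_\varepsilon)\to h(\mu_0)>0$. Then $\mu_\varepsilon(E_\varepsilon)\ge\varepsilon^{\gamma_0}L^{-C}$ for some $C$ and all small $\varepsilon$ in the sequence.*

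The proofs use three published facts. They apply here because the family can be altered outside a large disk so as to act on the sphere.

(F1) Entropy is upper semicontinuous in the map and the measure [14]. If ergodic measures $m_k$ of $f_{\varepsilon_k}$, $\varepsilon_k\to0$, converge to an ergodic measure $m$ and $h(m_k)\to h(m)>0$, then both Lyapunov exponents converge [10, Theorem A and its corollary].

(F2) The set $A$ carries a unique measure of maximal entropy. An ergodic measure of positive entropy is carried by $A$ if and only if it is homoclinically related to $O$. In that case its local stable and unstable manifolds are almost everywhere $C^1$ limits of arcs of $W^s(O)$ and $W^u(O)$ [9, Theorem 2 and Section 2].

(F3) An ergodic measure of positive entropy is approximated, weakly and in entropy, by measures on horseshoes [15]. Since horseshoes persist, $\liminf P_\varepsilon\ge P$.

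Say that ergodic measures $m_k$ of $f_{\varepsilon_k}$ tend *strongly* to $\mu_0$ if $\varepsilon_k\to0$, $m_k\to\mu_0$, and $h(m_k)\to h(\mu_0)$. In the setting of Theorem 1, (F1) and uniqueness show that this happens whenever $\liminf F(m_k)\ge P$. By (F3), it happens for $\mu_\varepsilon$, and $P_\varepsilon\to P$.

Lift each ergodic measure $m$ of positive entropy to a measure $\hat m$ on triples $\hat x=(x,E^u,E^s)$, using its Oseledets lines. Strong convergence implies $\hat m_k\to\hat\mu_0$. Indeed, any limit is an invariant lift of $\mu_0$. By (F1), its two lines have the two exponents of $\mu_0$ as mean logarithmic growth rates, so they are the Oseledets lines.

We first select moments at which a time series can be cut and rejoined. This construction uses only that $\mu_0$ is ergodic, has positive entropy, and is carried by $A$. Constants $c,C,K$ do not depend on small $\varepsilon$, and $S_n\varphi$ denotes the sum of $\varphi$ over $n$ steps.

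Take $\theta>0$ such that both exponents of $\mu_0$ exceed $5\theta$ in modulus. Take $M\ge3\theta$ exceeding $\ln\|Df_\varepsilon^{\pm1}\|+1$ on a large disk, and put $\sigma=\theta/(60M)$. Let $\mathcal G$ be the open set of triples with
$$\|Df_0^N|_{E^u}\|>e^{4\theta N},\qquad \|Df_0^N|_{E^s}\|<e^{-4\theta N},\qquad \angle(E^u,E^s)>1/N.$$
For large $N$ there is a continuous function $0\le\psi\le1$, equal to 1 outside a compact subset of $\mathcal G$, with $\int\psi\,d\hat\mu_0<\sigma/4$. For a sequence of triples and a time $t$, consider the inequalities

$$\sum_{j=t}^{t+k-1}\psi(\hat x_j)\le\sigma k,\qquad \sum_{j=t-k}^{t-1}\psi(\hat x_j)\le\sigma k\qquad(k\ge1). \tag{4}$$

By the maximal ergodic inequality, they hold at $t=0$ with $3\sigma/4$ in place of $\sigma$ on a set $Z$ with $\hat\mu_0(Z)\ge1/3$. Choose a typical point $\hat x_*$ of $Z$. Then $x_*$ lies in the interior of $D_0$ and off $W^s(Q)\cup W^u(B)$. Let $\mathcal C$ be the open ball of small radius $\delta$ about $\hat x_*$, and put $2p_0=\hat\mu_0(Z\cap\mathcal C)>0$.

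Call a time $t$ *good* if $\hat x_t\in\mathcal C$ and (4) holds. A *loop* is the segment of a lifted orbit between two good times. Since the sums in (4) are additive, the junctions in any concatenation of loops are good times.

**Lemma 1.** *If stationary laws on sequences of triples converge weakly to the law of the orbits of $\hat\mu_0$, then the lower limit of the probability that time 0 is good is at least $p_0$.*

*Proof.* Put $\psi_l=\max\bigl(0,\;l^{-1}\sum_{j=0}^{l-1}\psi(\hat x_j)-\sigma/2\bigr)$. By the ergodic theorem, we can fix $l$ so that its mean under the limit law is less than $\sigma p_0/8$. Over any interval of length $k$,
$$\textstyle\sum\psi\le\sigma k/2+\sum\psi_l+l.$$
A violation of (4) with $k>4l/\sigma$ therefore forces $\sum\psi_l>\sigma k/4$. By the maximal inequality, this eventually has probability at most $p_0$. The finitely many remaining inequalities, taken strictly and together with $\hat x_0\in\mathcal C$, define an open set of probability at least $2p_0$ under the limit law. ∎

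The next lemma is a version of Katok's shadowing [15], uniform in $\varepsilon$. Fix a small $\rho$, and then $\delta\ll\rho$. For a two-sided concatenation $(\hat x_j)$ of loops, let $d_j$ be the distance from $j$ to the nearest junction, and put $\rho_j=\rho e^{-\theta d_j/2}$.

**Lemma 2.** *There are boxes $R_j$, centered at $x_j$ and of radius at most $2\rho_j$, with sides parallel to $E^u_j$ and $E^s_j$. At junctions their half-sides lie between $\rho/K$ and $\rho$. Say that an arc in $R_j$ crosses it if it joins the two sides parallel to $E^s_j$.*

*(i) Each arc crossing $R_j$ has a subarc whose image crosses $R_{j+1}$. Hence there is an orbit $y_j\in R_j$, the shadow.*

*(ii) At most one orbit satisfies $|y_j-x_j|\le8\rho_j$ for all $j$.*

*(iii) The unstable and stable lines of the shadow are within $Ce^{-3\theta d_j/10}$ of $E^u_j$ and $E^s_j$. Its local manifolds run across the boxes with small slopes.*

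*(iv) If an orbit $y$ stays in the boxes during a loop $x$ of length $n$, then $|S_n\varphi(y)-S_n\varphi(x)|\le C$ and $\|Df_\varepsilon^n(y)\|\le C\|Df_\varepsilon^n(x)|_{E^u}\|$.*

*Proof.* Let $J_j=Df_\varepsilon(x_j)$, altered by $O(\delta)$ before each junction so that it maps the lines at time $j$ onto those at time $j+1$. Call $j$ exceptional if $\psi(\hat x_j)=1$. By (4), an interval of length $k$ that begins or ends at $j$ contains at most $\sigma(d_j+k)$ exceptional times. At any other time, the next $N$ matrices contract $E^s$ and expand $E^u$ by a factor of at least $e^{3\theta N}$.

Average over the $N$ ways of dividing an interval into blocks of length $N$. This shows that $k$ forward steps multiply a vector of $E^s_j$, and $k$ backward steps a vector of $E^u_j$, by at most $Ke^{-2\theta k+\theta d_j/30}$. There is a nonexceptional time within $2\sigma d_j$ steps of $j$, and the sine of the angle between the lines changes by a factor of at most $e^{2M}$ per step. This sine is therefore at least $K^{-1}e^{-\theta d_j/15}$.

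For $\zeta=\zeta^u+\zeta^s$, define
$$\|\zeta\|_j=\max\Bigl(\sum_{k\ge0}e^{\theta k}|J^{-k}\zeta^u|,\ \sum_{k\ge0}e^{\theta k}|J^{k}\zeta^s|\Bigr),$$
where $J^{\pm k}$ are the products along the sequence. After enlarging $K$, we have $|\zeta|/2\le\|\zeta\|_j\le Ke^{\theta d_j/10}|\zeta|$. In these norms $J_j$ expands $E^u$ and contracts $E^s$ by at least $e^\theta$. Within distance $8\rho_j$ of $x_j$, the derivative $Df_\varepsilon$ differs from $J_j$ by at most $C\rho e^{-2\theta d_j/5}$, with $C$ independent of $\rho$ and $\delta$.

Put $R_j=\{x_j+\zeta:\|\zeta\|_j\le\rho_j\}$. The radii change by a factor of at most $e^{\theta/2}$ per step, and the jumps at junctions are $O(\delta)$. This gives (i). The difference of two orbits as in (ii) is a bounded solution of a uniformly hyperbolic linear recursion, so it vanishes. The usual graph transform gives invariant lines with slopes $O(\rho e^{-2\theta d_j/5})$ in the adapted norms, which proves (iii). Finally, (iv) follows because $\varphi$ is Hölder and the errors decay exponentially in $d_j$. ∎

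By (F2), we can fix compact arcs $\Gamma^s\subset W^s(O)$ and $\Gamma^u\subset W^u(O)$ that are $C^1$ close to the local manifolds of $x_*$. For small $\rho$, $\delta$, and $\varepsilon$, every junction box lies in $D_\varepsilon$, and both arcs run through its middle with small slopes.

We now compare the probabilities of two fragments by replacing one with the other. The idea goes back to Lanford and Ruelle [16]; for words of different lengths in a subshift, see [17].

Call two loops of equal length *close* if they are within $4\rho_j$ of each other at each time $j$. A *link* of length $n'$ is a compact set $Y$ with the following property: for every junction box $R$, each arc crossing $R$ has a subarc in $Y$ whose image under $f_\varepsilon^{n'}$ crosses $R$.

**Lemma 3.** *Let $\omega$ be a loop of length $n\ge0$ and $Y$ a link of length $n'\ge0$. Let $p$ be the $\mu_\varepsilon$-probability that the times $0,n$ are good and the loop between them is close to $\omega$. In the setting of Theorem 1,*

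$$\mu_\varepsilon(Y)\ge c\,p\,\exp\bigl[\inf_YS_{n'}\varphi-S_n\varphi(\omega)-(n'-n)P_\varepsilon\bigr]. \tag{5}$$

*In the setting of Theorem 2, with $n=0$,*

$$\mu_\varepsilon(Y)\ge c\,p\big/\sup_Y\|Df_\varepsilon^{n'}\|. \tag{6}$$

*Proof.* Write $\mu=\mu_\varepsilon$ and assume $p>0$. Along a $\mu$-typical orbit $x$, select the starting times of loops close to $\omega$ independently, with probability $s$. Discard any selected time that has another within distance $n$. The remaining set $T$ of marks has density $q=ps+O(s^2)$. The discarded times have density $O(s^2)$ and so carry entropy $o(s)$. The ergodic process $(x,T)$ therefore satisfies
$$h(x,T)\ge h(\mu)+q\,[\ln(1/s)-o(1)]\qquad(s\to0).$$

Remove the marked loops. The retained segments form a concatenation of loops, and we insert the link at each junction. By Lemma 2(i) and compactness, some orbit $y$ follows the boxes on the retained segments and lies in $Y$ at each mark. The new set $T'$ of marks has density $q'$, where $1/q'=1/q+n'-n$.

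The admissible orbits $y$ form a nonempty compact set that depends equivariantly on $(x,T)$. The Krylov–Bogolyubov argument in these fibers [18] gives an ergodic stationary process $(y,T')$. Let $m_s$ be the distribution of $y_0$. As $s\to0$, the junctions become sparse, so $m_s\to\mu$.

The pair $(y,T')$ determines $(x,T)$. Indeed, it determines $T$, and two candidates for $x$ are within $4\rho_j$ on retained segments and within $8\rho_j$ on removed ones. They coincide by Lemma 2(ii). Abramov's formula now gives $h(y,T')/q'\ge h(x,T)/q$. Since marks occur only when $y\in Y$, we also have
$$h(y,T')\le h(m_s)+q'\ln\bigl(e\,m_s(Y)/q'\bigr).$$
Combining these bounds with $q'/s\to p$, we obtain

$$\frac{h(m_s)}{q'}\ge\frac{h(\mu)}q+\ln\frac p{m_s(Y)}-1-o(1). \tag{7}$$

By Lemma 2(iv),
$$\frac1{q'}\int\varphi\,dm_s\ge\frac1q\int\varphi\,d\mu+\inf_YS_{n'}\varphi-S_n\varphi(\omega)-C.$$
Add this to (7) and use $F(m_s)\le P_\varepsilon=F(\mu)$. Since $Y$ is closed, $\limsup m_s(Y)\le\mu(Y)$, and (5) follows.

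For (6), Lemma 2(iv) and submultiplicativity of norms give
$$\chi(m_s)/q'\le\chi(\mu)/q+\ln\sup_Y\|Df_\varepsilon^{n'}\|+C.$$
By (7), $h(m_s)>0$ for small $s$. Hence $h(m_s)-\chi(m_s)\le h(\mu)-\chi(\mu)\le0$, the last step being Ruelle's inequality. Subtracting the bound on $\chi$ from (7) gives (6). ∎

**Lemma 4.** *In the setting of Theorem 1, let $\pi>0$ be the probability that $0,n$ are good and the loop between them belongs to a given family. Then the shadows of concatenations of loops from this family carry an ergodic measure $m$ with*

$$F(m)\ge P_\varepsilon+(\ln\pi-C)/n. \tag{8}$$

*Furthermore, for small $\varepsilon$ and large $n$, the probability that $0,n$ are consecutive good times is at most $e^{-cn}$.*

*Proof.* Choose a maximal subfamily $\omega_i$ of loops no two of which are close, and put $W=\sum_ie^{S_n\varphi(\omega_i)}$. A large disk is a link of length zero, so (5) gives $\pi\le CWe^{-nP_\varepsilon}$. Concatenate the $\omega_i$ independently, with probabilities $e^{S_n\varphi(\omega_i)}/W$. Different sequences have different shadows, because their boxes are disjoint at some time. Averaging the distribution of the shadow over $n$ steps thus gives an ergodic measure with $F(m)\ge(\ln W-C)/n$. This proves (8).

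If the second assertion fails, there are $\varepsilon_k\to0$ and $n_k\to\infty$ for which the loops between consecutive good times have probability $e^{-o(n_k)}$. By (8), the corresponding measures $m_k$ tend strongly to $\mu_0$. By Lemma 2(iii), the stationary laws of the concatenations then satisfy the hypothesis of Lemma 1, so good times have frequency bounded away from zero. But an interior time of a loop that is good in the concatenation was already good in the original orbit, by additivity in (4). The frequency is therefore only $1/n_k$, a contradiction. ∎

It remains to describe the mechanism of an outburst. Near a saddle cycle, take coordinates $(u,v)$ in which its stable and unstable manifolds are $u=0$ and $v=0$. Scale them along the cycle so that one step multiplies $u$ and $v$ by smooth functions of modulus $e^{\alpha+O(|u|+|v|+\varepsilon)}$ and $e^{-\beta+O(|u|+|v|+\varepsilon)}$.

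For a passage of $k=O(L)$ steps through a small neighborhood of the cycle, the errors have a bounded sum. Hence

$$|u_k|\asymp e^{\alpha k}|u_0|,\qquad |v_k|\asymp e^{-\beta k}|v_0|, \tag{9}$$

$$\max(|du_k|,e^{\beta k}|dv_k|)\le C\max(e^{\alpha k}|du_0|,|dv_0|). \tag{10}$$

To verify (10), note that at step $j$ the quantity $\max(e^{\alpha(k-j)}|du_j|,e^{\beta j}|dv_j|)$ grows by a factor of at most $1+O(e^{-\alpha(k-j)}+e^{-\beta j}+\varepsilon)$.

Estimate (9) gives the following *passage rule*. Suppose that an arc lies near a compact piece of the stable manifold, and that its distance from this piece, on one side, takes all values between $ce^{-\alpha k}$ and $Ce^{-\alpha k}$. Then a subarc passes the cycle in $k+O(1)$ steps. It emerges along any prescribed compact piece of the corresponding unstable branch, at distance $O(e^{-\beta k})$. The constants depend on the two pieces.

**Lemma 5.** *(i) Every loop of length $O(L)$ that visits $E_\varepsilon$ contains $O(\ln L)$ disjoint passages near $Q$ and $B$, of total lengths $\ell_QL-O(\ln L)$ and $\ell_BL-O(\ln L)$. The last of them follows the first visit to $E_\varepsilon$ and has length $L/\alpha_Q-O(1)$. The others lie in $D_\varepsilon$.*

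*(ii) There is a link $Y$ of length $n'=(\ell_Q+\ell_B)L+O(\ln L)$ whose points all visit $E_\varepsilon$ within $n'$ steps. On it,*
$$S_{n'}\varphi=(\ell_Q\varphi_Q+\ell_B\varphi_B)L+O(\ln L),\qquad \|Df_\varepsilon^{n'}\|\le\varepsilon^{-\gamma_0}L^C.$$

*Proof.* In the homoclinic case, write $\alpha=\alpha_Q$, $\beta=\beta_Q$, and $r=\alpha/\beta<1$.

(i) The stretches considered below run close to fixed compact pieces of $W^s(Q)$ and $W^u(B)$. They avoid $\mathcal C$ and so lie inside the loop. Before its first visit to $E_\varepsilon$, the loop is in $D_\varepsilon$ by (b).

A point of $E_\varepsilon$ is within $O(\varepsilon)$ of both manifolds. By (9), it is followed by at least $L/\alpha_Q-C$ steps near $Q$ and preceded by at least $L/\beta_B-C$ steps near $B$. This settles the heteroclinic case.

In the homoclinic case, suppose that the loop, no later than this first visit, is at a point of $V$ with $u\le\eta$, where $\eta\ge\varepsilon$ is below a small fixed threshold. By (b), this point is within $O(\eta)$ of $W^u(Q)$. It is therefore preceded by a passage of at least $\beta^{-1}\ln(1/\eta)-C$ steps, which began at distance $O(\eta^r)$ from $W^s(Q)$. A bounded number of steps earlier, the orbit was in $D_\varepsilon$ and within $O(\eta^r)$ of $I$. By (c), it was then in $V$, with $u\le C\eta^r$.

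Iterate this argument from $\eta=\varepsilon$. It gives $O(\ln L)$ passages, of lengths at least $r^iL/\beta-C$ for $i=0,1,\dots$. Their sum is $L/(\beta-\alpha)-O(\ln L)$, as required.

(ii) An arc crossing a junction box passes from one side of $\Gamma^s$ to the other. By the passage rule, a subarc can be sent past $O$ and along any compact piece of $W^u(O)$. We first make it emerge within $\varepsilon/4$ of the parabola $u=\xi^2-\varepsilon$. In the heteroclinic case, one passage near $B=O$, of $k_1=L/\beta_B+O(1)$ steps, does this.

In the homoclinic case, define $k_1=L/\beta+O(1)$ and $k_{i+1}=rk_i+O(1)$. Choose the bounded terms so that $e^{-\beta k_1}$ and $e^{-\beta k_{i+1}}$ are comparable to sufficiently small fixed multiples of $\varepsilon$ and $e^{-\alpha k_i}$, respectively. Stop at the first $k_l$ below a large constant, so that $l=O(\ln L)$.

By (b) and (c), $W^u(O)$ contains an arc in $V$ along which $u$ runs from an arbitrarily small value to a fixed positive one. Send our arc along this piece in bounded time. A subarc can then pass $Q$ on the inner side in $k_l$ steps. It emerges so close to the parabola that $u$ takes all the values needed for a passage of $k_{l-1}$ steps. Continue in this way through the passage of $k_1$ steps.

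In both cases, $u$ now takes all values in $[-\varepsilon/2,0]$. A subarc with $u\le-c\varepsilon$ passes $Q$ on the outer side in $k_0=L/\alpha_Q+O(1)$ steps. By (d), it then crosses $W^s(O)$. After a further bounded time, a subarc runs along $\Gamma^u$ and crosses the original box.

The same times serve for all boxes and arcs. Let $Y$ be the closure of the union of the initial subarcs. Its points start in $D_\varepsilon$ and later lie in $V\cap\{u<0\}$, so they visit $E_\varepsilon$. Each passage near a cycle $X$ contributes $k_i\varphi_X+O(1)$ to the sum of $\varphi$. This gives the stated values of $n'$ and $S_{n'}\varphi$.

For a tangent vector, let $N_i$ be the maximum on the right of (10) at the start of the passage of length $k_i$. At the visit to $V$ between the passages of lengths $k_{i+1}$ and $k_i$, both $|u|$ and the distance from the parabola are $O(e^{-\alpha_Qk_i})$, and so is $\varepsilon$. Hence $|\xi|=O(e^{-\alpha_Qk_i/2})$.

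Because the tangency is quadratic, the derivative of the new coordinate $u$ with respect to the old one is $O(e^{-\alpha_Qk_i/2})$. By (10), the old component $dv$ is $O(e^{-\alpha_Qk_i}N_{i+1})$. It follows that
$$N_i\le Ce^{\alpha_Qk_i/2}N_{i+1}.$$
The total growth is thus at most $Ce^{\alpha_Bk_1+\alpha_Qk_0/2}$ in the heteroclinic case and $C^{l+1}e^{\alpha\sum k_i/2}$ in the homoclinic case. Both are at most $\varepsilon^{-\gamma_0}L^C$. ∎

**Proof of Theorems 1 and 2.** Apply Lemma 3 with $n=0$ and the link of Lemma 5. By Lemma 1, $p\ge p_0/2$. Also $\mu_\varepsilon(Y)\le n'\mu_\varepsilon(E_\varepsilon)$. Thus (6) proves Theorem 2. Likewise, (5) and $P_\varepsilon\to P$ give

$$\nu(\varepsilon)\ge\varepsilon^{\gamma+o(1)}. \tag{11}$$

Here $\gamma>0$, because the measures on the cycles are not equilibrium states.

For the upper bound, let $H$ be the complement of the interior of $D_0$. The $f_0$-invariant measures on $H$ form a compact set that does not contain $\mu_0$. By (F1), they satisfy $F\le P-c_1$ for some $c_1>0$. Since the interior of $D_0$ is forward invariant, every ergodic measure gives $H$ mass 0 or 1. Ergodic decomposition then gives, for every invariant probability measure of $f_0$,

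$$F(m)\le P-c_1m(H). \tag{12}$$

Fix $\eta\ge0$. Count all outbursts if $\eta=0$, and only those with $\tau>(1+\eta)L/\alpha_Q$ if $\eta>0$. Let $\pi_n$ be the probability that $0,n$ are consecutive good times with such an outburst between them. By Kac's formula, the frequency of these outbursts is at most $\sum n\pi_n$. By Lemma 4, the terms with $n>C_1L$ sum to less than any prescribed power of $\varepsilon$ if $C_1$ is large.

For the other terms, take any $\varepsilon_k\to0$ and $n_k\le C_1L_k$ with $\pi_{n_k}>0$, and let $m_k$ be the measures from (8). By Lemma 5(i), $L_k/n_k$ is bounded. Passing to a subsequence, assume that $L_k/n_k\to a>0$ and $m_k\to m$.

Outside the passages counted in Lemma 5(i), each loop spends at least $\eta L/\alpha_Q$ steps off $D_\varepsilon$. The shadows are asymptotically close to the loops except during a vanishing fraction of the time. Therefore
$$m=a\ell_Q\delta_Q+a\ell_B\delta_B+m',\qquad m'(H)\ge a\eta/\alpha_Q,$$
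where $\delta_X$ is the uniform measure on the cycle $X$ and $m'$ is nonnegative and invariant. Since $F$ is affine, (12) gives $F(m)\le P-a(\gamma+c_1\eta/\alpha_Q)$. By (8) and (F1),
$$\limsup_k\frac{\ln\pi_{n_k}}{L_k}\le-\gamma-\frac{c_1\eta}{\alpha_Q}.$$

The sequences were arbitrary, and there are only $O(L)$ terms. The frequency is therefore at most $\varepsilon^{\gamma+c_1\eta/\alpha_Q-o(1)}$. For $\eta=0$, this and (11) prove (2). For $\eta>0$, they show that long outbursts form a vanishing fraction of all outbursts. Finally, (b) and (9) give $\tau\ge L/\alpha_Q-C$ for every outburst. ∎

**Proof of the Corollary.** Let $\mu_0$ be the measure of maximal entropy on $A$. Take $t_k\to\infty$, and let $m_k$ be ergodic equilibrium states of $f_0$ for these values of $t$. Then
$$h(m_k)\ge h_A+t_k\int\mathrm{dist}(x,A\cup Q)\,dm_k.$$
Every limit is therefore carried by $A\cup Q$ and, by (F1), has entropy $h_A$. Hence $m_k$ tends strongly to $\mu_0$.

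By Lemma 1, $m_k$-typical orbits have good times when $k$ is large. At such times their local manifolds meet $\Gamma^s$ and $\Gamma^u$ transversally, by Lemma 2(iii). By (F2), $m_k$ is carried by $A$, and so it equals $\mu_0$. Thus, for large $t$, the equilibrium state is unique, $P=h_A$, and $\varphi_Q=\varphi_B=0$. For map (1), $\beta_Q-\alpha_Q=\ln(1/|b|)$, which gives (3). ∎

We finally check that (a)–(d) hold for the period-3 attractor of map (1) when $b<0$ is small. At $b=0$, the period-3 window of $g(x)=\lambda x(1-x)$ ends at $\lambda\approx3.857$. There $g^3$ folds an interval twice onto itself. One endpoint is fixed, and the other is the critical value $g(1/2)$. This relation unfolds transversally in $\lambda$ [19]. The third iterate $G$ of (1) maps the strip over this interval into the parabola $x=g(y)$.

For small $b$, the sides of the strip continue to nearly vertical arcs $S$ and $S'$ of $W^s(Q)$, where $S$ contains a point of $Q$. Near the strip, $G^{-1}(S)=S\cup S'$. The inner branch of $W^u(Q)$ follows the parabola and is $C^2$ close to it near the vertex. Hence (a) holds on a curve $\lambda=\lambda_c(b)$, with $B=Q$ and $z\in S'$. Also $\beta_Q>\alpha_Q$, since $|b|<1$.

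Let $U$ be the arc of this branch from $Q$ to its first point on $S'$. The arc $G(U)$ ends on $S$ and, together with $S$, bounds a disk. Remove the lens $E_\varepsilon$ from this disk, and call the result $D'$.

The boundary of $G(D')$ consists of $G(U)$, pieces of $S$, and one more unstable arc, which meets $S\cup G(U)$ only at its ends. The stable multiplier of $Q$ is positive because $b<0$. One end of this last arc thus lies on the stable side of the disk, and the arc leaves it toward the inside. Therefore $G(D')\subset D'\cup E_\varepsilon$, and $D_\varepsilon=D'\cup f_\varepsilon D'\cup f_\varepsilon^2D'$ satisfies (b).

At $\varepsilon=0$, the interior of $D'$ is forward invariant under $G$ and so misses $W^s(Q)$. Every point of $G(U)$ off $Q$ and the orbit of $z$ eventually enters this interior. This gives the domain $I$ required in (c).

Let $O$ continue the other fixed point of $g^3$ in the interval. The transverse intersections required in (c) and (d) exist at $b=0$ and persist. Since $U$ crosses $W^s(O)$, its images accumulate on $W^u(O)$, so $W^u(O)\subset D_0$.

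The manifold $W^u(O)$ comes within $O(|b|)$ of $S'$. If it comes within a small distance $u$, then one of its pieces spends at least $c\ln(1/u)$ steps near $Q$. There its distance from $W^u(Q)$ shrinks by a factor $O(|b|)$ with each application of $G$. This piece returns within $u^2$ of $S'$. Hence $z$ lies in the closure of $W^u(O)$, and (a)–(d) are verified.

To summarize, the increase in the number of outbursts observed in [3] takes the form of the power law (2), and a typical outburst lasts about $\ln(1/\varepsilon)/\alpha_Q$ steps. At a homoclinic crisis, the exit is preceded by a cascade of increasingly close approaches to the mediating cycle, which accounts for the second term in (3). The proofs do not require a competing attractor, so they cover both boundary and interior crises satisfying (a)–(d).

The two-sided law has been proved for Hölder weights. For the natural measure we have obtained only the conditional lower bound of Theorem 2, and we make no claim about the measure sampled by the algorithm of [4]. Conditions (a)–(d) have been checked for small $|b|$, but not at the value $b=-0.61$ used in [3].
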